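\documentclass[12pt]{article}
\usepackage{fullpage, amsmath, amssymb, amsthm, url, hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{theorem}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\frakm}{\mathfrak{m}}
\newcommand{\frako}{\mathfrak{o}}
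\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}

\title{The dynamical Mordell-Lang problem for commutative algebraic groups in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $f$ be the composite of an endomorphism and a translation of a connected commutative algebraic group in characteristic $p$. The set of times at which an orbit of $f$ meets a closed subvariety need not be a finite union of arithmetic progressions. We show that it differs from one by a set of polylogarithmic growth. For unipotent groups, and in particular for all additive polynomial maps, we also describe it by linear equations in integers and powers of $p$.
\end{abstract}

\section{Introduction}

Let $f$ be a self-map of a variety over an algebraically closed field, let $x$ be a point of the variety, and let $Z$ be a closed subset. The \emph{return set} of $x$ to $Z$ is
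\[
R = \{n \in \NN : f^n(x) \in Z\}, \qquad \NN = \{0,1,2,\dots\}.
\]
In characteristic $0$, the \emph{dynamical Mordell-Lang conjecture} \cite{gt09} predicts that $R$ is a finite union of arithmetic progressions; this is known when $f$ is \'etale \cite{bgt10}. In characteristic $p$ the prediction fails even for linear maps (Example~\ref{exa:lech}), and the problem is to find what form $R$ can take \cite{xie}. Ghioca and Scanlon conjectured that it suffices to allow finitely many sets of sums $\sum_i c_i p^{a_i k_i}$ \cite[Conjecture~13.2.0.1]{bgt16}. Xie and Yang found that more complicated sets are needed \cite{xy1, xy2}, and Gao and Yang recently realized $\{p^k + p^{p^k} : k \in \NN\}$ as a return set \cite{gao-yang}. For arbitrary $f$, one knows that $R$ is the union of finitely many arithmetic progressions and a set of Banach density zero \cite{bgt15}.

The counterexamples are expected to come from algebraic groups \cite[\S 1]{gao-yang}, and for some groups much more is known. Derksen treated linear maps \cite{derksen}, and Xie and Yang treated maps whose iterates have bounded degree \cite{xy1}. For semiabelian varieties, the Mordell-Lang theorems of Hrushovski \cite{hrushovski} and Moosa-Scanlon \cite{moosa-scanlon} reduce the problem to polynomial-exponential equations \cite{cgsz, gao-yang}. In this way Ghioca, Ostafe, Saleh, and Shparlinski showed that on a semiabelian variety defined over a finite field, the exceptional part of $R$ has polylogarithmic growth \cite{goss}. These theorems do not apply to a unipotent group, where an orbit usually generates a subgroup that is not finitely generated. Some substitutes are available for Drinfeld modules \cite{ghioca, gt08} and for modules over the Frobenius of a group defined over a finite field \cite{bgm}. However, we know of no bound beyond density zero for a general additive polynomial map.

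Our main result (Theorem~\ref{T:main}) gives a polylogarithmic bound for every connected commutative algebraic group, with no hypothesis on the field of definition or on the endomorphism. For unipotent groups it also gives the form of $R$: this set is defined by linear equations in integers and powers of $p$, and outside finitely many arithmetic progressions its elements have boundedly many signed base $p$ digits after scaling.

The point is that the problem becomes isotrivial at a suitable place, once we pass to the completed perfect closure. There the orbit is the analytic image of a recurrent sequence in a formal group over a finite field. We then apply an analytic version of the Moosa-Scanlon theorem (Theorem~\ref{T:formal ML}). Local parametrization of orbits is the method of \cite{bgt10, gt08}. Formal groups and slope filtrations were brought to bear on the Mordell-Lang conjecture by Ziegler \cite{ziegler}, and the separation of scales produced by high powers of Frobenius also underlies Chai's rigidity theorem \cite{chai}.

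\section{Sparse sets and sums of powers}

This section introduces the sets that will appear, along with two elementary estimates.

\begin{defn}
Let $S$ be a subset of $\NN$.
\begin{enumerate}
\item[(a)] We say that $S$ is \emph{sparse} if $\#(S \cap [0,N]) = O((\log N)^c)$ for some $c$.
\item[(b)] We say that $S$ has \emph{bounded weight} if there are integers $D, r > 0$ such that for each $n \in S$, the integer $Dn$ is a sum of at most $r$ terms $\pm p^k$ with $k \in \NN$.
\item[(c)] We say that $S$ is \emph{exponential-linear} if it consists of those $n$ for which there exist $k_1,\dots,k_r \in \ZZ$ such that $(n, k_1,\dots,k_r, p^{k_1},\dots,p^{k_r})$ satisfies a given finite system of affine linear equations over $\QQ$.
\end{enumerate}
Properties (a) and (b) are preserved by finite unions and by maps $n \mapsto n_1 + en$. Counting residues modulo a power of $p$ larger than $DN$ shows that (b) implies (a).
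\end{defn}

\begin{example}[Lech] \label{exa:lech}
Take $f(y,z) = (ty, (1-t)z)$ over $\FF_p(t)$. The return set of $(1,1)$ to the line $y+z=1$ consists of the powers of $p$.
\end{example}

The same set arises from maps of unbounded degree; compare \cite[\S 5.1]{xy2}.

\begin{example} \label{exa:fast}
For $p$ odd, take $f(y,z) = (y+y^p, z+z^p)$ and $x = (t,t^2)$. Write $(1+T)^n - 1 = \sum_i a_i T^i$ in $\FF_p[T]$, so that $f^n(x) = x + \sum_i a_i (t^{p^i}, t^{2p^i})$. This point lies on the curve $z - t^2 = (y-t)^2$ exactly when $n$ is zero or a power of $p$.
\end{example}

\begin{lemma} \label{L:gaps}
Let $E$ be a field with a nonarchimedean valuation $v$. Fix $\pi, c_1,\dots,c_r \in E^\times$ with $v(\pi) > 0$, and put $s(k) = \sum_i c_i \pi^{k_i}$ for $k \in \ZZ^r$.
\begin{enumerate}
\item[(a)] The solutions of $s(k) = 0$ form a finite union of cosets of subgroups of $\ZZ^r$.
\item[(b)] For each $C$ there exists $C'$ such that if $v(s(k)) \geq -C$, then $s(k)$ equals a subsum in which all $k_i \geq -C'$. Consequently, these values $s(k)$ fall into $O(M^r)$ classes modulo the elements of valuation at least $M$.
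\end{enumerate}
\end{lemma}
\begin{proof}
Put $C_1 = 0$. Given $C_l$, there are finitely many nonzero sums $\sum_{i \in I} c_i \pi^{y_i}$ with $0 \leq y_i \leq C_l$. Choose $C_{l+1} \geq C_l$ so that all of them have valuation less than $\min_i v(c_i) + C_{l+1} v(\pi)$.

Given $k$, renumber so that $k_1 \leq \cdots \leq k_r$. Let $l$ be the least index for which $l = r$ or $k_{l+1} - k_1 > C_{l+1}$; then $k_l - k_1 \leq C_l$. If the sum of the first $l$ terms is nonzero, it dominates the rest, so $v(s(k)) \leq k_1 v(\pi) + O(1)$. Otherwise, we discard these terms and repeat. This splits the terms into blocks with sum zero, within which the exponents differ by bounded amounts, and a remainder whose exponents all satisfy $v(s(k)) \leq k_i v(\pi) + O(1)$. This proves (b).

If $s(k)=0$, the remainder is empty. Shifting the exponents of each block by a common integer then gives a coset of solutions, and only finitely many cosets arise in this way.
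\end{proof}

\begin{remark} \label{R:weight}
Let $q$ be a power of $p$ and let $c_0,\dots,c_r \in \QQ$. By Lemma~\ref{L:gaps}(b) with $E = \QQ_p$, the set $\NN \cap (c_0 + q^{\ZZ} c_1 + \cdots + q^{\ZZ} c_r)$ has bounded weight.
\end{remark}

\begin{lemma} \label{L:dichotomy}
In Lemma~\ref{L:gaps}, suppose that $E$ is finite over $\QQ_p$. Let $u_n \in E$ be a sequence satisfying a monic linear recurrence over $\ZZ$. For $e$ sufficiently divisible and $n_1$ sufficiently large, one of the following holds.
\begin{enumerate}
\item[(a)] The set of $n \in \NN$ for which $u_{n_1+en} \in s(\ZZ^r)$ is sparse.
\item[(b)] We have $u_{n_1+en} = \sum_{j=0}^J g_j \pi^{jn}$ for some constants $g_j$ in a finite extension of $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Enlarge $E$ to contain the characteristic roots. For large $n$, $u_n$ is a sum of terms $Q(n)\mu^n$ with $Q$ a polynomial and $\mu$ a nonzero algebraic integer. For $e$ sufficiently divisible, each $\mu^e$ has the form $\pi^j \eta$ with $j \in \NN$ and $\eta \equiv 1 \pmod{p^2}$. Hence $u_{n_1+en} = \sum_{j=0}^J g_j(n) \pi^{jn}$ for some power series $g_j$ converging on the closed unit disc.

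If (b) fails, let $j$ be the least index for which $g_j$ is nonconstant. The equation $u_{n_1+en} = s(k)$ implies
\[
g_j(n) = \sum_i c_i \pi^{k_i - jn} - \sum_{l<j} g_l \pi^{(l-j)n} + O(\pi^n).
\]
Put $M = C \log N$, and discard the $O(M)$ values of $n$ for which the error term may have valuation less than $M$. By Lemma~\ref{L:gaps}(b), the remaining values $g_j(n)$ fall into $O(M^{r+j})$ classes modulo the elements of valuation at least $M$. By Weierstrass preparation, there is an integer $\delta > 0$ with the following property, uniformly in $c \in E$: the inequality $v(g_j(n) - c) \geq M$ forces $v(n - \alpha) \geq M/\delta - O(1)$ for one of at most $\delta$ elements $\alpha \in \overline{E}$ depending on $c$. For $C$ large, each class therefore accounts for at most $\delta$ integers $n \leq N$.
\end{proof}

\section{Analytic subsets of Frobenius lattices}
\label{sec:lattices}

We next prove a Mordell-Lang theorem for formal groups over a finite field. The coefficient field is perfect, so one cannot argue by descent to fields of $p$-th powers.

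\begin{hypothesis}
For $q$ a power of $p$, let $L$ be the completed perfect closure of $\FF_q((t))$, with valuation $v$, valuation ring $\frako_L$, and maximal ideal $\frakm_L$. Its elements are the series $\sum_r c_r t^r$, with $r \in \ZZ[1/p]$ and $c_r \in \FF_q$, having finitely many terms below any given exponent. Let $\sigma$ be the $q$-th power map of $L$, which is also the substitution $t \mapsto t^q$. Throughout \S\ref{sec:lattices}, let $\calG$ be a finite-dimensional commutative formal group law over $\FF_q$, written additively. Then $\sigma$ is an automorphism of the group $\calG(\frakm_L)$.
\end{hypothesis}

\begin{defn}
For positive $\rho \in \ZZ[1/p]$, let $\BB_\rho \subset \calG(\frakm_L)$ be the subgroup of points whose coordinates have valuation at least $\rho$. Let $A_\rho$ be the Tate algebra of this polydisc over $L$, with its Gauss valuation $v$.

A \emph{Frobenius lattice} is a compact subgroup $\Gamma \subset \calG(\frakm_L)$ containing $\sigma \Gamma$ as a subgroup of finite index. The subgroups $\sigma^l \Gamma$ then form a neighborhood basis of $0$. A subset $X \subseteq \Gamma$ is \emph{analytic} if for each $a \in \Gamma$, the set $X - a$ is cut out in some $\Gamma \cap \BB_\rho$ by elements of $A_\rho$. Adapting the terminology of \cite{moosa-scanlon}, an \emph{$F$-set} is a set of the form
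\begin{equation} \label{eq:F-set}
\Gamma_0 \cap \left(a_0 + \sigma^{\ZZ} a_1 + \cdots + \sigma^{\ZZ} a_r + H[\sigma^{-1}]\right).
\end{equation}
Here $\Gamma_0$ is a coset of some $\sigma^l \Gamma$ in $\Gamma$, the $a_i$ lie in $\Gamma$, $H$ is a closed subgroup of $\Gamma$ with $\sigma H \subseteq H$, and $H[\sigma^{-1}] = \bigcup_j \sigma^{-j} H$.
\end{defn}

\begin{lemma} \label{L:expansion}
Fix $P \in A_\rho$ and $a \in \BB_\rho$. There are elements $P_r \in A_\rho$, indexed by a closed discrete subset of $\{0\} \cup [\rho, \infty)$, with $P_0 = P$ and $v(P_r) \geq v(P) - r$, such that
\begin{equation} \label{eq:expansion}
P(y + \sigma^j a) = \sum_r P_r(y) t^{r q^j} \qquad (y \in \BB_\rho,\ j \geq 0).
\end{equation}
In particular, the following hold.
\begin{enumerate}
\item[(a)] The terms with $r \geq r_0$ have valuation at least $v(P) + r_0(q^j - 1)$.
\item[(b)] If $P(y + \sigma^j a) = 0$ for all large $j$, then $P(y+a) = 0$.
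\end{enumerate}
\end{lemma}
\begin{proof}
Using the group law, write $P(y+z) = \sum_\alpha P^{(\alpha)}(y) z^\alpha$. The quantities $v(P^{(\alpha)}) + \rho|\alpha|$ are at least $v(P)$ and tend to $\infty$. Write $a^\alpha = \sum_{r \geq \rho|\alpha|} c_{\alpha,r} t^r$ with $c_{\alpha,r} \in \FF_q$, so that $(\sigma^j a)^\alpha = \sum_r c_{\alpha,r} t^{rq^j}$. The finite sums $P_r = \sum_\alpha c_{\alpha,r} P^{(\alpha)}$ then satisfy \eqref{eq:expansion} and (a). If some $P_r(y)$ is nonzero, the first such term dominates for large $j$; this gives (b).
\end{proof}

\begin{theorem} \label{T:formal ML}
Every analytic subset $X$ of a Frobenius lattice $\Gamma$ is a finite union of $F$-sets.
\end{theorem}
\begin{proof}
By compactness, we may work on one coset of some $\sigma^l \Gamma$ at a time. After translating and replacing $\Gamma$ with $\sigma^l\Gamma$, we may thus assume that $\Gamma \subseteq \BB_\rho$ and that $X$ is the zero set in $\Gamma$ of an ideal $I$ of $A = A_\rho$.

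Call a set \emph{basic} if it has the form $a_0 + \sigma^{\NN} a_1 + \cdots + \sigma^{\NN} a_r + H$, with $a_i$ and $H$ as in \eqref{eq:F-set}. If a basic set lies in $X$, then so does the corresponding $F$-set with $\Gamma_0 = \Gamma$. Indeed, if $a_0 + u$ lies in the latter, then $a_0 + \sigma^j u \in X$ for all large $j$, and Lemma~\ref{L:expansion}(b) applies. It therefore suffices to cover $X$ with finitely many basic subsets. Equivalently, we must show that every ultrafilter $\calU$ on $X$ contains a basic subset of $X$.

We consider functions on $X$, and ``almost everywhere'' refers to $\calU$. Let $w\colon X \to \Gamma$ be the inclusion. For $z\colon X \to \Gamma$, let $J(z)$ be the prime ideal of those $P \in A$ for which $P(z) = 0$ almost everywhere, and let $Y(z)$ be the zero set of $J(z)$ in $\Gamma$. Define an \emph{approximation} to be a pair of functions $z\colon X \to \Gamma$, $M\colon X \to \NN$ with the following properties.
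\begin{enumerate}
\item[(i)] For each $P \notin J(z)$, there is a constant $c$ with $v(P(z)) \leq c q^M$ almost everywhere.
\item[(ii)] For each $k \in \NN$, we have $w - z \in \sigma^{M+k} \Gamma$ almost everywhere.
\item[(iii)] There is a basic set $S \subseteq Y(z)$ with $z \in S$ almost everywhere.
\end{enumerate}
One approximation is given by $M = 0$ and the constant function $z = \lim_{\calU} w$. Since $A$ has finite Krull dimension, we may choose an approximation for which $J(z)$ is minimal.

Suppose that $h\colon X \to \Gamma$ lies in $\sigma^{M+k}\Gamma$ almost everywhere for each $k$. By (i) and Lemma~\ref{L:expansion}(a),
\begin{equation} \label{eq:stable}
v(P(z+h)) = v(P(z)) \quad \mbox{almost everywhere, for each } P \notin J(z).
\end{equation}
Taking $h = w-z$ shows that $I \subseteq J(z)$, so $Y(z) \subseteq X$. Now put
\[
H = \{a \in \Gamma : Y(z) + \sigma^j a \subseteq Y(z) \mbox{ for all } j \geq 0\}.
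\]
This is a closed submonoid of a compact group, hence a subgroup, and $\sigma H \subseteq H$. If $w - z \in H$ almost everywhere, then $S + H$ is a basic subset of $X$ belonging to $\calU$, as desired. We assume instead that $w - z \notin H$ almost everywhere, and derive a contradiction.

Let $M'$ be the largest integer for which $w - z \in H + \sigma^{M'} \Gamma$. By (ii), $M' - M$ tends to $\infty$ along $\calU$. Write $w - z = h + \sigma^{M'} u$ with $h \in H$ and $u \in \Gamma$. By maximality, $u \notin H + \sigma \Gamma$. Since $H + \sigma\Gamma$ is open, the limit $a = \lim_{\calU} u$ is not in $H$. Put
\[
y = z + h, \qquad z' = y + \sigma^{M'} a.
\]
Then $y \in Y(z)$ almost everywhere, and \eqref{eq:stable} applies to $h$. We claim that $(z', M')$ is an approximation. Property (ii) holds because $w - z' = \sigma^{M'}(u-a)$.

For $P \in A$, expand $P(z') = \sum_r P_r(y) t^{rq^{M'}}$ as in \eqref{eq:expansion}. If all $P_r$ lie in $J(z)$, then $P$ vanishes on $Y(z) + \sigma^{\NN} a$, and so $P \in J(z')$. Otherwise, let $r$ be the least index with $P_r \notin J(z)$, and let $r' > r$ be at most the next index. Almost everywhere, the earlier terms vanish, the term of index $r$ has valuation at most $cq^M + rq^{M'}$, and the later terms have valuation at least $v(P) + r'(q^{M'} - 1)$. Since $M' - M$ tends to $\infty$, the term of index $r$ dominates. This proves (i) for $(z',M')$, and shows that
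\[
J(z') = \{P \in A : P_r \in J(z) \mbox{ for all } r\}.
\]
Consequently $Y(z) + \sigma^{\NN} a \subseteq Y(z')$, and (iii) holds with the basic set $S + H + \sigma^{\NN} a$.

Since $P_0 = P$, we have $J(z') \subseteq J(z)$, and minimality forces equality. But then $Y(z) + \sigma^{\NN} a \subseteq Y(z)$, so $a \in H$, a contradiction.
\end{proof}

To use this theorem over other fields, we need a standard embedding lemma.

\begin{lemma} \label{L:embedding}
Every finitely generated domain $B$ over $\FF_p$ embeds into $\FF_q \llbracket t \rrbracket$ for some $q$.
\end{lemma}
\begin{proof}
Completing at a smooth closed point embeds $B$ into some $\FF_q \llbracket t_1,\dots,t_s \rrbracket$. A nonzero power series has nowhere dense zero set in $(t\FF_q \llbracket t \rrbracket)^s$. Since $B$ is countable, the Baire category theorem provides a point at which evaluation is injective on $B$.
\end{proof}

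The following is a weak form of the Moosa-Scanlon theorem for tori.

\begin{cor} \label{C:torus}
Let $\Omega$ be a field of characteristic $p$, let $\gamma\colon \ZZ^r \to (\Omega^\times)^s$ be a homomorphism, and let $\Sigma \subseteq \ZZ^r$ be the preimage of a Zariski closed set.
\begin{enumerate}
\item[(a)] For some power $q$ of $p$, $\Sigma$ is a finite union of sets $\Sigma_0 \cap (b_0 + q^{\ZZ} b_1 + \cdots + q^{\ZZ} b_l + \calH)$, where $\Sigma_0$ is a coset of a subgroup of finite index in $\ZZ^r$, $b_i \in \QQ_p^r$, and $\calH$ is a subspace of $\QQ_p^r$.
\item[(b)] For any affine map $\nu\colon \ZZ^r \to \ZZ$, the set $\NN \cap \nu(\Sigma)$ is the union of finitely many arithmetic progressions and a set of bounded weight.
\end{enumerate}
\end{cor}
\begin{proof}
Apply Lemma~\ref{L:embedding} to a ring containing the coordinates of the image of $\gamma$ and the coefficients of the equations. The restriction of $\gamma$ to $(q-1)\ZZ^r$ extends continuously to a homomorphism $\ZZ_p^r \to \widehat{\GG}_m^s(\frakm_L)$. Its image is a torsion-free Frobenius lattice on which $\sigma = q$. Applying Theorem~\ref{T:formal ML} once for each coset of $(q-1)\ZZ^r$ gives (a).

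For (b), consider one of the sets in (a), and let $\nu_0$ be the linear part of $\nu$. If $\nu_0$ is nonzero on $\QQ^r \cap \calH$, then the image of this set is invariant under translation by a nonzero integer. Otherwise, $\nu_0$ extends to a $\QQ$-linear map $\QQ_p^r \to \QQ$ killing $\calH$, and Remark~\ref{R:weight} applies.
\end{proof}

\section{Local normal forms}
\label{sec:normal}

We now show that at a suitable place, Witt groups with an endomorphism and semiabelian varieties can both be described using formal groups over $\FF_q$.

\begin{hypothesis}
Throughout \S\ref{sec:normal}, let $K$ be the algebraic closure of a finitely generated field of characteristic $p$. Let $W$ be the ring scheme of Witt vectors of length $m$, and let $\Phi$ be an endomorphism of the algebraic group $W^d$ over $K$.
\end{hypothesis}

\begin{defn}
For $k$ a perfect field of characteristic $p$, let $\calR_k$ be the ring of Laurent series $\sum_i a_i F^i$ with $a_i \in W(k)$, where $Fa = \varphi(a) F$ for $\varphi$ the Witt vector Frobenius. This ring is flat over $\ZZ/p^m$, and its reduction modulo $p$ is the skew field $k((F))$. We view column vectors as a right module.

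Every endomorphism of $W$ over $K$ is a finite sum of maps $aF^i$ and $aV^i$, where $V$ is the Verschiebung \cite[V, \S 1]{dg}. Substituting $V = pF^{-1}$, we view $\Phi$ as a matrix over $\calR_K$. Its reduction modulo $p$ has entries in $K[F]$, and all powers of $\Phi$ have $F$-adic order greater than $-m$.
\end{defn}

\begin{defn}
For $a = \sum_{j<m} p^j [a_j] \in W(L)$, put $v(a) = \min_j v(a_j)$. A series $\sum_i a_i F^i \in \calR_L$ is \emph{convergent} if $v(a_i) \geq -cp^i$ for some $c$ and all $i$. The convergent series form a subring. Modulo $p$ this subring is a skew field, because conjugation by a power of $t$ makes the coefficients of any convergent series $1 + a_1 F + \cdots$ integral.

A convergent series defines a continuous additive map from a neighborhood of $0$ in $W(L)$ to $W(L)$. On small enough neighborhoods, products correspond to composites. If no negative power of $F$ occurs, then the map is given by convergent power series in the Witt components.
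\end{defn}

\begin{lemma} \label{L:mod p}
Let $\Phi = \sum_{i \geq 0} \Phi_i F^i$ be a $d \times d$ matrix over $K \llbracket F \rrbracket$. After replacing $\Phi$ with a suitable power, each eigenvalue of $\Phi_0$ is $0$, $1$, or transcendental over $\FF_p$. Moreover, for $\Theta = \Phi(\Phi-1)$ and some $b > 0$, the space $K((F))^d$ has a basis in which each vector $E$ is of one of the following types.
\begin{enumerate}
\item[(i)] We have $\Phi E = E \lambda$ for some transcendental eigenvalue $\lambda$ of $\Phi_0$.
\item[(ii)] We have $\Theta^b E = E F^a$ for some $a > 0$.
\item[(iii)] We have $\Theta E = 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
After passing to a power and conjugating, we have $\Phi_0 = \diag(\lambda_1,\dots,\lambda_d)$ with each $\lambda_j$ equal to $0$ or $1$ or transcendental. Conjugation by $1 + CF^i$ leaves the lower terms of $\Phi$ unchanged and adds $(\lambda_j - \lambda_l^{p^i}) C_{jl}$ to the $(j,l)$ entry of $\Phi_i$. We may thus assume that this entry vanishes unless $\lambda_j = \lambda_l^{p^i}$. Then $\Phi$ is the direct sum of a block with transcendental $\lambda_j$ and a block on which $\Theta \equiv 0 \pmod F$.

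On the first block, $\Phi - \Phi_0$ commutes with $\Phi_0$. It is also nilpotent, because the relations $\lambda_j = \lambda_l^{p^i}$ with $i > 0$ admit no cycles. Replacing $\Phi$ with $\Phi^{p^k}$ for large $k$ therefore makes this block diagonal. It also replaces $\Theta$ with $\Theta^{p^k}$, so by Fitting's lemma the second block becomes $\ker \Theta \oplus M$ with $\Theta$ bijective on $M$.

The lattice $M_0 = M \cap K \llbracket F \rrbracket^d$ satisfies $\Theta M_0 \subseteq M_0 F$, and $M_0/\Theta M_0$ is finite-dimensional over $K$. Letting $T$ act as $\Theta$ thus makes $M$ a finite-dimensional vector space over $K((T))$. The bijection $\phi\colon E \mapsto EF^{-1}$ commutes with $T$ and is semilinear for the Frobenius of $K$. By the Dieudonn\'e-Manin theorem in equal characteristic \cite[Theorem~2.4.5]{laumon}, such a space is spanned over $K((T))$ by vectors satisfying $\phi^a E = T^{-b} E$ for various $a > 0$ and $b \in \ZZ$. This equation says that $\Theta^b E = EF^a$, and it forces $b > 0$ when $E \neq 0$. The set of such vectors is stable under $T^{\pm 1}$ and its $K((F))$-span is closed, so this span is $M$. Choose a basis among them, and pass to a common multiple $b$.
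\end{proof}

\begin{prop} \label{P:witt}
There are an integer $h > 0$ and a finitely generated subring $B_0 \subset K$ with the following property. For any finitely generated subring $B \supseteq B_0$ of $K$ and any embedding $B \to \FF_q \llbracket t \rrbracket$, there are convergent matrices $U, Q$ over $\calR_L$, with $U$ involving no negative power of $F$, such that
\begin{equation} \label{eq:normal form}
\Phi^h U = U \begin{pmatrix} [\Lambda] & 0 \\ 0 & \Psi \end{pmatrix}, \qquad (\Phi^h (\Phi^h - 1))^m = UQ.
\end{equation}
Here $[\Lambda]$ is the Teichm\"uller lift of a diagonal matrix $\Lambda$ with diagonal entries in $\frako_L^\times \setminus \FF_q$, and $\Psi$ is a matrix over $\calR_{\FF_q}$ whose powers have $F$-adic order bounded below.
\end{prop}
\begin{proof}
Replace $\Phi$ with a power whose reduction modulo $p$ satisfies the conclusion of Lemma~\ref{L:mod p}. Fix the basis given there, and put $\Theta = \Phi(\Phi-1)$.

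\emph{Lifting the basis vectors.}
Put $\delta_a(E) = \Theta^b E - EF^a$. Modulo $p$, this acts on each coordinate by $y \mapsto \theta y - yF^a$, where $\theta \in K$ for types (i) and (iii), and $\theta$ is a positive power of $F$ for type (ii). Solving for one coefficient at a time, we see that this map is bijective in the first case and surjective in the second. Hence each basis vector of type (ii) lifts to the kernel of the corresponding $\delta_a$ in $\calR_K^d$. The lifts form a matrix $U_2$ with $\Theta^b U_2 = U_2 D$, where $D$ is a diagonal matrix of positive powers of $F$.

On the quotient by the span of $U_2$, every $\delta_a$ is injective modulo $p$ and hence injective. This remains true over any perfect extension of $K$. Also, $F^a y = yF^{a'}$ implies that $y=0$ if $a \neq a'$, and that $y \in \calR_{\FF_{p^a}}$ if $a = a'$. Consequently, over any such extension,
\begin{equation} \label{eq:rigidity}
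\Theta^b U' = U' D \quad \Longrightarrow \quad U' = U_2 C \mbox{ for a matrix $C$ over } \calR_{\overline{\FF}_p}.
\end{equation}
In particular, $\Phi U_2 = U_2 \Psi_0$ for a matrix $\Psi_0$ over $\calR_{\overline{\FF}_p}$.

For a basis vector of type (i), put $\delta(E) = \Phi E - E[\lambda]$. Modulo $p$, $\delta$ acts on a coordinate of type (i) with eigenvalue $\lambda'$ by multiplying the coefficient of $F^i$ by $\lambda' - \lambda^{p^i}$. The other basis vectors span the subspace on which $\Theta$ is topologically nilpotent. There $\delta$ is bijective, as it is a commuting factor of the bijection $E \mapsto \Theta E - E(\lambda^2 - \lambda)$. Hence all positive powers of $\delta$ have the same image modulo $p$. If $\delta^j E = p^j E'$ with $j \geq 1$, we may therefore choose $E''$ with $\delta E' \equiv \delta^{j+1} E'' \pmod p$, and then $\delta^{j+1}(E - p^j E'') \equiv 0 \pmod{p^{j+1}}$. So our vector lifts to an element $E$ with $\delta^m E = 0$. For $h$ a large power of $p$, the binomial theorem gives $\Phi^h E = E[\lambda^h]$. The lifts form a matrix $U_1$ with $\Phi^h U_1 = U_1 [\Lambda]$.

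The columns of $U_1$ and $U_2$ span a direct summand stable under $\Phi^h$. On the quotient, $\Phi^h(\Phi^h-1)$ vanishes modulo $p$. Hence the columns of $(\Phi^h(\Phi^h-1))^m$ lie in this summand.

\emph{Integrality of $U_2$.}
Say that a series has \emph{finite type} if its coefficients, or their Witt components, are all integral over one finitely generated subring of $K$. Such series form a ring. We first check that for $E \in K((F))^d$, if $\delta_a(E)$ has finite type then so does $E$.

Let $\ell$ be a coordinate row vector and write $\ell E = \sum_i y_i F^i$. Since $K[F]$ is an Ore domain, there is a nontrivial relation $\sum_j c_j \ell \Theta^{bj} = 0$ with $c_j = \sum_l c_{jl} F^l \in K[F]$. Each $\Theta^{bj} E - EF^{aj}$ has finite type, hence so does
\[
\sum_j c_j (\ell E) F^{aj} = \sum_{i,j,l} c_{jl}\, y_i^{p^l} F^{i + l + aj}.
\]
Let $n$ be the least value of $l + aj$ with $c_{jl} \neq 0$. The coefficient of $F^{n+i}$ is the sum of $\sum_{l + aj = n} c_{jl} y_i^{p^l}$ and terms involving only earlier $y_{i'}$. The former is a nonzero polynomial in $y_i$ whose coefficients do not depend on $i$. After inverting the nonzero $c_{jl}$, we see by induction that all $y_i$ are integral over one finitely generated ring.

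Now let $E$ be a column of $U_2$, and suppose that $E = E_0 + p^j E_1$ with $j < m$ and $E_0$ of finite type. Then $p^j \delta_a(E_1) = -\delta_a(E_0)$, so $\delta_a(E_1)$ has finite type modulo $p$, and hence so does $E_1$. Moving its Teichm\"uller lift into $E_0$ increases $j$. By induction, $U_2$ has finite type.

\emph{Convergence of $U_1$.}
Write the reduction of $\Phi^h$ modulo $p$ as $\sum_l \Phi'_l F^l$, and let $\lambda$ now denote a diagonal entry of $\Lambda$. Modulo $p$, the equation $\Phi^h E - E\lambda = E'$ reads
\begin{equation} \label{eq:recursion}
(\Phi'_0 - \lambda^{p^i}) E_i = E'_i - \sum_{l \geq 1} \Phi'_l\, \varphi^l(E_{i-l}),
\end{equation}
where $E_i, E'_i$ are the coefficients of $F^i$. The matrix on the left is invertible for all but finitely many $i$. So if $E'$ is defined over the perfect closure of a finitely generated field, then so is $E$. By induction on powers of $p$ as above, $U_1$ is defined over such a field.

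Truncating and lifting a left inverse modulo $p$, choose a matrix $P$ of Laurent polynomials in $F$ such that the reduction of $PU_2$ modulo $p$ has the form $1 + O(F)$. Choose $B_0$ so that:
\begin{enumerate}
\item[(a)] $K$ is algebraic over the fraction field of $B_0$, and $U_1$ is defined over the perfect closure of this fraction field;
\item[(b)] $\Phi$ and $P$ are defined over $B_0$, and $U_2$ is integral over $B_0$;
\item[(c)] $\mu$ and $\mu - 1$ are units of $B_0$ for each transcendental eigenvalue $\mu$ of $\Phi'_0$.
\end{enumerate}
Given $B \to \FF_q \llbracket t \rrbracket$, extend it to an embedding of $K$ into an algebraic closure $\overline{L}$ of $L$.

For each eigenvalue $\mu$ of $\Phi'_0$, the numbers $v(\mu - \lambda^{p^i})$ are bounded for large $i$. For $\mu \in \{0,1\}$ they vanish by (c). For other $\mu$ they are bounded because $\mu \notin \FF_q$, while $\lambda^{p^i}$ is congruent modulo $t^{p^i}$ to an element of $\FF_q$. If $v(E'_i) \geq -c'p^i$, then \eqref{eq:recursion} thus gives, for some $c$ and all large $i$,
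\[
p^{-i} v(E_i) \geq -cp^{-i} + \min\{-c',\ p^{-j} v(E_j) : j < i\}.
\]
Since $\sum_i p^{-i}$ converges, $E$ is convergent. One more induction on powers of $p$ shows that $U_1$ is convergent.

\emph{Descent of $U_2$.}
The matrices $U_2$ and $P$ are integral over $\frako_L$. Let $C$ be the reduction of $PU_2$ to the residue field $\overline{\FF}_p$ of $\overline{L}$. By the choice of $P$, it is invertible over $\calR_{\overline{\FF}_p}$, which we view as a subring of $\calR_{\overline{L}}$. For $g \in \Gal(\overline{L}/L)$, \eqref{eq:rigidity} gives $g(U_2) = U_2 C_g$ with $C_g$ over $\calR_{\overline{\FF}_p}$. Multiplying by $P$ and reducing, we obtain $g(C) = C C_g$. Hence $U_2' = U_2 C^{-1}$ is Galois invariant. Since $L$ is perfect, $U_2'$ has coefficients in $W(\frako_L)$, and so is convergent. We have $\Phi^h U_2' = U_2' \Psi$ for $\Psi = C \Psi_0^h C^{-1}$. This equation determines $\Psi$, which is therefore Galois invariant and has entries in $\calR_{\FF_q}$.

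The matrix $U = (U_1 \mid U_2')$ is convergent and has independent columns modulo $p$, so it has a convergent left inverse $U^-$. Then \eqref{eq:normal form} holds with $Q = U^- (\Phi^h(\Phi^h-1))^m$. The powers of $\Psi$ are blocks of the matrices $U^- \Phi^{hj} U$, so their orders are bounded below. Finally, we remove negative powers of $F$ by multiplying $U$ on the right by a large power of $F^{\log_p q}$. This leaves $\Psi$ unchanged, replaces the entries of $\Lambda$ with roots of $p$-power order, and changes $Q$ accordingly.
\end{proof}

\begin{prop} \label{P:semiabelian}
Let $S$ be a semiabelian variety over $K$ and let $M \subset S(K)$ be a finitely generated subgroup. There is a finitely generated subring $B_0 \subset K$ such that for any $B \to \FF_q \llbracket t \rrbracket$ as in Proposition~\ref{P:witt}, there exist:
\begin{enumerate}
\item[(a)] a formal group $\calG_S$ over $\FF_q$, and a Frobenius lattice $\Gamma_S \subset \calG_S(\frakm_L)$ that is free of finite rank over $\ZZ_p$, with $\sigma$ acting semisimply on $\Gamma_S[1/p]$;
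\item[(b)] an analytic homomorphism $\iota\colon \calG_S(\frakm_L) \to S(L)$;
\item[(c)] an integer $c>0$ and a homomorphism $\kappa\colon cM \to \Gamma_S$ such that $\iota \circ \kappa$ is the inclusion.
\end{enumerate}
\end{prop}
\begin{proof}
Choose $B_0$ so that $S$ spreads out to an extension $\calS$ of an abelian scheme by a torus, $M \subseteq \calS(B_0)$, and $\calS[p^\infty]$ has constant Newton polygon. The last condition holds on a dense open set by \cite[Theorem~2.3.1]{katz}.

Put $\frako = \FF_q \llbracket t \rrbracket$. We use two results of Oort and Zink \cite[Theorem~2.1, Proposition~1.3]{oort-zink}. First, a $p$-divisible group with constant Newton polygon over a normal noetherian integral base, such as $\frako$, is isogenous to a completely slope divisible one. The latter has a filtration on whose graded pieces $Y$ some quasi-isogeny $p^{-a} F^s\colon Y \to Y^{(p^s)}$ is an isomorphism. Second, this filtration splits over a perfect base, such as $\frako_L$.

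Each $Y$ is constant over $\frako$. To see this, iterate to obtain an isomorphism $\alpha\colon Y \to Y^{(q')}$ with $q'$ a power of $q$. Let $Y_0, \alpha_0$ be the special fibers, and let $\alpha_n\colon Y \to Y^{(q'^n)}$ be the $n$-th iterate of $\alpha$. The maps $\alpha_0^{-n} \alpha_n$ are compatible isomorphisms of $Y$ with $Y_0$ modulo $t^{q'^n}$.

Passing to formal groups, we obtain a $p$-divisible formal group $\calG_S$ over $\FF_q$ and isogenies $\iota\colon \calG_S \to \widehat{\calS}$, $\iota'\colon \widehat{\calS} \to \calG_S$ over $\frako_L$ with $\iota \iota' = p^k$. Let $M_1 \subseteq M$ be a torsion-free subgroup of finite index in the kernel of reduction. Choose $c$ with $cM \subseteq p^k M_1$, and put $\kappa(p^k y) = \iota'(y)$. Let $\Gamma_S$ be the $\ZZ_p[\sigma]$-module generated by $\kappa(cM)$.

The ring $\End(\calG_S)$ is finite over $\ZZ_p$, and some power of $\sigma$ is divisible by $p$ in it. Hence $\Gamma_S$ is finitely generated and torsion-free over $\ZZ_p$, and is a Frobenius lattice. Finally, $\calG_S$ is isogenous to the formal group of the special fiber of $\calS$. The Frobenius of a semiabelian variety over $\FF_q$ is killed by a squarefree integer polynomial \cite[\S 2.1]{cgsz}, so $\sigma$ is semisimple.
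\end{proof}

\section{Return sets for commutative algebraic groups}

Combining the normal forms with Theorem~\ref{T:formal ML} reduces the problem to linear equations, which we can analyze.

\begin{theorem} \label{T:main}
Let $G$ be a connected commutative algebraic group over an algebraically closed field $K$ of characteristic $p$. Let $f\colon G \to G$ be the composite of an endomorphism and a translation. Let $R$ be the return set of a point $x \in G(K)$ to a closed subset $Z \subseteq G$.
\begin{enumerate}
\item[(a)] The set $R$ is the union of finitely many arithmetic progressions and a sparse set.
\item[(b)] If $G$ is unipotent, then the sparse set can be taken to have bounded weight. Moreover, $R$ differs by a finite set from a finite union of exponential-linear sets.
\end{enumerate}
\end{theorem}
\begin{proof}
We may assume that $K$ is the algebraic closure of a finitely generated field. At any point, we may discard finitely many $n$ and treat residue classes of $n$ separately.

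\emph{Reduction to $W^d \times S$.}
If $f(y) = \Phi(y) + b$, we use the endomorphism $(y,z) \mapsto (\Phi(y) + z, z)$ of $G \times G$ and the point $(x,b)$. We may thus assume that $f = \Phi$ is an endomorphism.

Let $G_u$ be the largest connected unipotent subgroup of $G$, so that $G/G_u$ is semiabelian. If $p^k G_u = 0$, then $S = p^k G$ is a quotient of $G/G_u$, hence semiabelian, and it surjects onto the divisible group $G/G_u$. Both $G_u$ and $S$ are stable under $\Phi$. Lifting $x$ and pulling back $Z$ along the surjection $G_u \times S \to G$, we may assume that $G = G_u \times S$.

Dieudonn\'e theory \cite[V, \S 1]{dg} gives an exact anti-equivalence between commutative unipotent algebraic groups and finitely generated Dieudonn\'e modules killed by a power of $V$. Under it, the Witt group $W$ of length $m$ corresponds to the free module of rank one modulo $V^m$. Choosing generators for the module of $G_u$ thus gives a closed immersion $G_u \to W^d$ along which $\Phi$ extends. So we may assume that $G = W^d \times S$ and that $\Phi$ preserves both factors, with $S = 0$ in case (b).

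\emph{Parametrization of the orbit.}
Write $\Phi^n(x) = (y_n, y'_n)$. The group $M$ generated by the $y'_n$ is finitely generated, because $\End(S)$ is finite over $\ZZ$. Choose $B$ large enough for Propositions~\ref{P:witt} and~\ref{P:semiabelian}, and so that $y_0 \in W(B)^d$ and $Z$ is defined over the fraction field of $B$. Embed $B$ into $\FF_q \llbracket t \rrbracket$ by Lemma~\ref{L:embedding}. Replacing $\Phi$ with $\Phi^h$, we may assume that $h=1$. Put $\Theta = \Phi(\Phi-1)$ on $W^d$.

The sequence $y_n$ is eventually periodic modulo any power of $t$. So for suitable $e_0$, the points $\Phi^n(\Phi^{e_0} - 1)y_0$ are as small as we like for all large $n$. For $e = e_0 p^k$ with $k$ large, $T^e - 1$ is divisible by $(T^{e_0}-1)^{m+1}$ in $(\ZZ/p^m)[T]$. Also, $y'_n$ is eventually periodic modulo $cM$. We can therefore choose $e$, divisible by $q-1$, so that for all large $n_1$,
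\[
y_{n_1+e} - y_{n_1} = \Theta^m w, \qquad y'_{n_1+e} - y'_{n_1} \in cM,
\]
with $w$ in a prescribed neighborhood of $0$. Fix $n_1$, and write $Qw = (\ell, \beta)$ according to the blocks in \eqref{eq:normal form}.

The powers of $\Psi$ have order bounded below. By prescribing a small enough neighborhood, we thus ensure that $\Theta^m w = U(\ell,\beta)$, and that all the points $([\Lambda]^j \ell, \sigma^i \Psi^j \beta)$ with $i,j \geq 0$ lie in a ball on which $U$ converges and the first identity in \eqref{eq:normal form} holds. Summing a geometric series, we obtain
\begin{equation} \label{eq:parametrization}
y_{n_1+en} = y_{n_1} + U\left( \frac{[\Lambda^{en}] - 1}{[\Lambda^e] - 1}\, \ell,\ z''_n \right), \qquad z''_n = \sum_{j<n} \Psi^{ej} \beta.
\end{equation}
The denominator is invertible because no diagonal entry of $\Lambda$ is a root of unity.

Let $\Gamma''$ be the $(\ZZ/p^m) \llbracket \sigma \rrbracket$-module generated by the $\Psi^j \beta$. The powers of $\Psi$ lie in a finitely generated module over this noetherian central subring of $\calR_{\FF_q}$. Hence $\Gamma''$ is a Frobenius lattice in a power of the formal Witt group, and $z''_n$ satisfies a monic linear recurrence over $(\ZZ/p^m) \llbracket \sigma \rrbracket$. Identify $\ZZ_p$ with a Frobenius lattice in a formal torus by $s \mapsto ((1+t)^s, \Lambda^{es})$; on this lattice $\sigma = q$. Put
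\[
\Gamma' = \ZZ_p \times \Gamma_S, \qquad z'_n = (n, \kappa(y'_{n_1+en} - y'_{n_1})).
\]
The sequence $z'_n$ satisfies a monic linear recurrence over $\ZZ$.

Put $\Gamma = \Gamma' \times \Gamma''$ and $z_n = (z'_n, z''_n)$. Formula \eqref{eq:parametrization} and the map $y'_{n_1} + \iota$ together define a map $\Gamma \to G(L)$ sending $z_n$ to $\Phi^{n_1+en}(x)$. Near each point of $\Gamma$, this map is given by convergent power series. The preimage $X$ of $Z$ is therefore analytic, and $n_1 + en \in R$ if and only if $z_n \in X$.

\emph{Passage to linear equations.}
By Theorem~\ref{T:formal ML}, we may replace $X$ with a single $F$-set \eqref{eq:F-set}. The condition $z_n \in \Gamma_0$ is eventually periodic in $n$, since $z_n$ is a recurrent sequence modulo $\sigma^l \Gamma$. We may therefore ignore it.

On any closed $\sigma$-stable subgroup of $\Gamma'$, inverting $\sigma$ is the same as inverting $p$. Since $p^m \Gamma'' = 0$, it follows that $H[\sigma^{-1}] = H' \times H''$, where $H' = (p^m H)[1/p]$ and $H''$ is a submodule of $\Gamma''[\sigma^{-1}]$ over $(\ZZ/p^m)((\sigma))$. Writing $a_i = (a_i', a_i'')$, we must describe the set of $n$ for which some $k \in \ZZ^r$ satisfies both of the equations
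\begin{align}
z'_n - a'_0 &= \sum_{i=1}^r \sigma^{k_i} a'_i \qquad \mbox{in } \Gamma'[1/p]/H', \label{eq:char 0} \\
z''_n - a''_0 &= \sum_{i=1}^r \sigma^{k_i} a''_i \qquad \mbox{in } \Gamma''[\sigma^{-1}]/H''. \label{eq:char p}
\end{align}

We first rewrite \eqref{eq:char p}. Every ideal of $(\ZZ/p^m)((\sigma))$ is generated by a power of $p$. Hence every finitely generated module over this ring embeds into a free module, and the map $\sigma \mapsto [T]$ embeds the ring into $W(\Omega)$, for $\Omega$ an algebraic closure of $\FF_p((T))$. So \eqref{eq:char p} is a finite system of equations $u_n = \sum_i c_i [T^{k_i}]$ in $W(\Omega)$, in which $u_n$ satisfies a monic linear recurrence.

The characteristic polynomial of this recurrence divides a power of $\prod_\psi (\xi - [\psi]) \in W(\Omega)[\xi]$, where $\psi$ runs over its distinct roots modulo $p$. The factors are pairwise comaximal, and any given power of $\xi - [\psi]$ divides $\xi^{p^j} - [\psi^{p^j}]$ for large $j$. After passing to progressions and reindexing, we thus have $u_n = \sum_j d_j [\psi_j^n]$ with $\psi_j \in \Omega^\times$. Taking Witt components turns \eqref{eq:char p} into polynomial equations in the $\psi_j^n$ and $T^{k_i}$. In other words, \eqref{eq:char p} says that $(n,k)$ lies in a set $\Sigma \subseteq \ZZ^{r+1}$ as in Corollary~\ref{C:torus}.

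\emph{Proof of (a).}
Diagonalize $\sigma$ on $\Gamma'[1/p]/H'$ over a finite extension of $\QQ_p$. Then \eqref{eq:char 0} becomes a finite system of equations $u_n = \sum_i c_i \pi^{k_i}$ as in Lemma~\ref{L:dichotomy}. Pass to progressions as in that lemma. If alternative (a) of the lemma holds for one of the equations, then the set of $n$ in question is sparse.

Otherwise, every equation has the form $\sum_j g_j \pi^{jn} = \sum_i c_i \pi^{k_i}$. By Lemma~\ref{L:gaps}(a), the solutions $(n,k)$ of \eqref{eq:char 0} then form a finite union of cosets in $\ZZ^{r+1}$. Parametrize each coset by a free abelian group. The preimage of $\Sigma$ is again a set as in Corollary~\ref{C:torus}, and $n$ is an affine function of the parameters. Corollary~\ref{C:torus}(b) completes the proof of (a).

\emph{Proof of (b).}
Now $\Gamma' = \ZZ_p$, so $H'$ is $\QQ_p$ or $0$. In the first case \eqref{eq:char 0} is vacuous, and Corollary~\ref{C:torus}(b) gives finitely many progressions and a set of bounded weight. In the second case, \eqref{eq:char 0} reads $n = a'_0 + \sum_i q^{k_i} a'_i$ in $\QQ_p$, up to reindexing. Applying a $\QQ$-linear retraction $\QQ_p \to \QQ$ and Remark~\ref{R:weight}, we obtain a set of bounded weight.

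Finally, a linear equation over $\QQ_p$ in rational unknowns is equivalent to finitely many linear equations over $\QQ$. This applies both to \eqref{eq:char 0} and to the description of $\Sigma$ in Corollary~\ref{C:torus}(a). Congruences and powers of $q$ can be expressed using additional integer unknowns. Hence the set of $n$ is a finite union of exponential-linear sets.
\end{proof}

For tori, an explicit determination of the sparse set involves unsolved Diophantine equations \cite[Theorem~1.4]{cgsz}, and we have not attempted one. The proof also gives no explicit exponent in (a).

\begin{question}
Can the exponent of $\log N$ in Theorem~\ref{T:main}(a) be taken to be $\dim Z$, as it can for semiabelian varieties over finite fields \cite{goss}? Does Theorem~\ref{T:main}(a) hold for noncommutative groups, or for all \'etale self-maps?
\end{question}

\section{Examples from additive polynomials}

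Here are some illustrations of Theorem~\ref{T:main} and of the choices made in its proof.

\begin{example}
Let $f\colon \mathbb{A}^d \to \mathbb{A}^d$ be given by $f(y) = b + \sum_i A_i y^{(p^i)}$, for arbitrary matrices $A_i$ over a field of characteristic $p$. Theorem~\ref{T:main}(b) applies to every orbit and every subvariety. This includes the action of any ring element on an Anderson module, or on a product of Drinfeld modules, in generic or special characteristic. Examples~\ref{exa:lech} and~\ref{exa:fast} show that the set of bounded weight can be infinite.
\end{example}

\begin{example}
Take $f(y,z) = (y + y^p + z, \lambda z)$ with $\lambda$ transcendental. The eigenvector of type (i) in Lemma~\ref{L:mod p} is
\[
E = \begin{pmatrix} \sum_{i \geq 0} (\lambda - 1)^{-(i+1)p^i} F^i \\ 1 \end{pmatrix}.
\]
It is convergent at a place where $\lambda - 1$ is a unit, but not at one where $\lambda \equiv 1$. This is why the place in Proposition~\ref{P:witt} must be chosen before passing to the iterate whose nonzero eigenvalues are all congruent to $1$.
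\end{example}

\begin{remark}
The set $\{p^k + p^{p^k} : k \in \NN\}$ of \cite{gao-yang} has bounded weight. It is also exponential-linear, being defined by $n = p^{k_1} + p^{k_2}$ and $k_2 = p^{k_1}$. The proof of Theorem~\ref{T:main}(b) indicates how towers of this kind can arise: the same unknowns $k_i$ appear as exponents of $q$ in \eqref{eq:char 0}, and are themselves constrained by \eqref{eq:char p} to be combinations of powers of $p$.
\end{remark}

\end{document}
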